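\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\m}{\mbox{\Large $\curlywedge$}}
\newcommand{\an}{asymptotically negligible}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the rigidity of polyhedral model sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kellendonk and Sadun that a
Delone set which is pointed topologically conjugate to a polyhedral
model set is mutually locally derivable (MLD) to a reprojection of that
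model set, and of its cohomological form. The proof rests on one
observation: over a suitable ball in the window, and away from a set of
codimension two, patterns with the same internal coordinate agree on a
half-space. We also show that when the new projection is not injective
on the lattice, the theorem has to be read with labels on the
reprojected points.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Two Delone sets that are mutually locally derivable (MLD) have
topologically conjugate dynamical systems. The converse is false, and
model sets show one way in which it fails. A model set $M\subset\R^d$ is
obtained from a lattice $\Gamma\subset H\times\R^d$ and a window
$W\subset H$ by projecting to $\R^d$ the points of a translate of
$\Gamma$ that lie in $W\times\R^d$. Each $x\in M$ thus has an internal
coordinate $\sigma_M(x)\in W$. Tilting the direction of projection turns
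$M$ into a \emph{reprojection}
$$M_L=\{x+L\sigma_M(x):x\in M\},\qquad L:H\to\R^d\ \text{linear}.$$
For small $L\ne0$ this set is conjugate to $M$ but not MLD to it.

Kellendonk and Sadun \cite{KS} discovered that nothing else can happen if
$M$ is \emph{polyhedral}, meaning that
\begin{enumerate}
\item[H1.] $H=\R^n$;\footnote{As in \cite{KS}, a product of $\R^n$ with
a finite group is also allowed. See Remark~\ref{rem-finite}.}
\item[H2.] $W$ is a union of finitely many polyhedra.
\end{enumerate}
The purpose of this paper is to give a simpler proof of their result
\cite[Theorem 1.1]{KS}. To state it, we define the \emph{$R$-labelled}
reprojection to be $M_L$ with the patch $(M-x)\cap B_R(0)$ attached as a
label to the point $x+L\sigma_M(x)$. Only finitely many labels occur.

\begin{thm}\label{thm-main}
Let $M$ be a polyhedral model set, singular or not, and let $\Lambda$ be
a Delone set that is pointed topologically conjugate to $M$. There is
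exactly one linear map $L$ such that $M_L$ is locally derivable from
$\Lambda$. For this $L$:
\begin{enumerate}
\item[(a)] $\Lambda$ is MLD to the $R$-labelled reprojection $M_L$ for
all large $R$.
\item[(b)] If the new projection $(u,x)\mapsto x+Lu$ is injective on
$\Gamma$, then $\Lambda$ is MLD to $M_L$ without labels.
\end{enumerate}
\end{thm}

Labels are not mentioned in \cite{KS}. There a reprojection is regarded
as a model set for a sheared lattice, and the injectivity in (b) is one
of the axioms for such a model set. This injectivity is not automatic,
however. In Section~\ref{sec-example} we give a set $\Lambda$ satisfying
the hypotheses of the theorem that is MLD to no unlabelled reprojection.
So the labels are a necessary correction to the statement in the
degenerate case.

The substance of Theorem~\ref{thm-main} is a statement about functions on
the space $\Xi$ of patterns in the hull of $M$ that contain the origin.
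Let $\sigma:\Xi\to W$ give the internal coordinate of the origin. A
continuous function $F$ on $\Xi$ is \emph{\an} if, for each $x$, the
difference $F(N-x)-F(N)$ takes finitely many values. The notion is due to
Clark and Sadun \cite{CS}.

\begin{thm}\label{thm-linear}
For a polyhedral model set, every \an\ function $F:\Xi\to\R^k$ has the
form $F=L\sigma+\psi$, with $L:H\to\R^k$ linear and $\psi$ locally
constant.
\end{thm}

In the cohomological notation of \cite{KS}, recalled in
Section~\ref{sec-cohomology}, this reads as follows.

\begin{cor}\label{cor-cohomology}
For a polyhedral model set, the groups $H^1_{repr}(M,\R)$,
$H^1_{ns}(M,\R)$ and $H^1_{an}(M,\R)$ coincide and have dimension $n$.
\end{cor}

The case $n=d=1$ underlies Kelly and Sadun's proof of the theorems of
Kesten and Oren \cite{KeS}, and Baake, G\"ahler and Sadun \cite{BGS} have
proved an analogue of Theorem~\ref{thm-main} for the Hat family of
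tilings. The only earlier proof of the general theorem known to us is
that of \cite{KS}. It begins by factoring the conjugacy, using
\cite[Theorem 5.1]{KS13}. It then shows that two patterns with the same
internal coordinate differ along a bounded number of affine subspaces,
and counts crossings of these subspaces to prove that $F$ is ``nonslip''.
Finally it cuts the acceptance domains of patches into convex sectors,
pushes $F$ down to each sector, and compares the sectors with one another.

We keep two ideas from that proof. One compares the values of $F$ on two
patterns by walking to infinity, and one uses connectedness in $H$ to
show that the increments of $F$ are constant. The simplification is that
it is enough to push $F$ down to \emph{one ball} in $W$, and there only
\emph{outside a set of codimension two}. The patterns to be compared then
agree on a whole half-space, so the walk has nothing to cross. The
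counting argument, the acceptance domains and the comparison of sectors
all disappear. We also do without the maximal equicontinuous factor, and
we read $F$ directly off the conjugacy instead of factoring it. The one
result on model sets that we quote is the classical fact that they are
repetitive Delone sets of finite local complexity.

Some other ingredients have precedents. Tilings that are asymptotic in a
half-space of directions were studied by Barge and Olimb \cite{BO}. The
stabilizers of the hyperplanes bounding the window, used in
Lemma~\ref{lem-ball}, are a standard tool \cite{FHK}. The last step in
the proof of Theorem~\ref{thm-linear} resembles an argument in
\cite[Section 4]{KS13}.

Sections~\ref{sec-prelim} and~\ref{sec-model} contain the definitions and
three lemmas. We prove Theorem~\ref{thm-linear} in
Section~\ref{sec-linear}, Theorem~\ref{thm-main} in
Section~\ref{sec-conj}, and Corollary~\ref{cor-cohomology} in
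Section~\ref{sec-cohomology}. The example is in
Section~\ref{sec-example}.

\section{Preliminaries on point sets and their hulls}\label{sec-prelim}

\subsection{The hull and its transversal}
We write $B_R$ for the closed ball $B_R(0)\subset\R^d$, and call
$(\Lambda-y)\cap B_R$ the \emph{$R$-patch} of $\Lambda$ at $y$. A
\emph{Delone set} is a uniformly discrete, relatively dense subset
$\Lambda$ of $\R^d$. It has \emph{finite local complexity} (FLC) if every
bounded subset of $\Lambda-\Lambda$ is finite. It is \emph{repetitive} if
each of its patches occurs at a relatively dense set of places. As in
\cite{KS}, our Delone sets are assumed to have both properties.

Two patterns $N,N'$ are \emph{$\epsilon$-close} if $N$ and $N'-s$ agree
on $B_{1/\epsilon}$ for some $|s|\le\epsilon$. The closure of the set of
translates of $\Lambda$ in the resulting uniform structure is the
\emph{hull} $\Omega_\Lambda$, a compact metrizable space. A \emph{pointed
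topological conjugacy} from $M$ to $\Lambda$ is a homeomorphism
$h:\Omega_M\to\Omega_\Lambda$ that commutes with translations and
satisfies $h(M)=\Lambda$.

The \emph{transversal} $\Xi=\{N\in\Omega_M:0\in N\}$ is compact, and
prescribing a patch at the origin gives a basis of clopen sets for it. A
function on $\Xi$ is therefore locally constant exactly when it depends
only on $N\cap B_R$ for some $R$. By repetitivity, $\{N-x:x\in N\}$ is
dense in $\Xi$ for every $N\in\Omega_M$.

A pattern $\Lambda'$ is \emph{locally derivable} from $\Lambda$ if, for
some $R$, the $1$-patch of $\Lambda'$ at any $y\in\R^d$ is a function of
the $R$-patch of $\Lambda$ at $y$. The $(1+t)$-patch is then a function
of the $(R+t)$-patch for all $t\ge0$. Two patterns are \emph{MLD} if each
is locally derivable from the other. These definitions also apply to
labelled sets, that is, to sets of pairs (point, label).

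\subsection{Asymptotically negligible functions}
For $F:\Xi\to\R^k$ and $x\in\R^d$, define
$$\delta_xF(N)=F(N-x)-F(N)$$
on the clopen set $\{N\in\Xi:x\in N\}$.

\begin{dfn}\label{def-an}
A continuous function $F:\Xi\to\R^k$ is \emph{\an} if each $\delta_xF$
takes finitely many values or, equivalently, is locally constant.
\end{dfn}

Such a function need not be determined by any bounded patch, but it is
determined by a half-space. By an \emph{$R$-half-space} we mean a set
$\{y\in\R^d:\langle v,y\rangle\ge-R\}$ with $|v|=1$.

\begin{lem}\label{lem-half}
If $F$ is \an, there is an $R>0$ such that $F(N)=F(N')$ whenever
$N,N'\in\Xi$ agree on an $R$-half-space.
\end{lem}

\begin{proof}
Choose $\rho$ so that every ball of radius $\rho$ meets every pattern in
$\Xi$. By FLC these patterns contain, between them, only finitely many
$x$ with $|x|\le3\rho$. Choose $R_0$ so that for all these $x$ the value
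$\delta_xF(N)$ depends only on $N\cap B_{R_0}$, and put $R=R_0+\rho$.

Suppose that $N$ and $N'$ agree where $\langle v,y\rangle\ge-R$. Let
$x_0=0$, and for $j\ge1$ pick $x_j\in N$ within $\rho$ of $j\rho v$. Then
$|x_{j+1}-x_j|\le3\rho$, and $N-x_j$ agrees with $N'-x_j$ on
$B_{R_0+j\rho}$. Hence $F(N-x_j)-F(N'-x_j)$ does not depend on $j$. It
tends to $0$ by uniform continuity, so it vanishes for $j=0$.
\end{proof}

\section{Model sets}\label{sec-model}

\subsection{Cut and project scheme}
Let $H=\R^n$, and let $\Gamma\subset H\times\R^d$ be a lattice that
projects injectively to $\R^d$ and densely to $H$. If $\Gamma^\|$ is its
image in $\R^d$, then $\Gamma=\{(x^*,x):x\in\Gamma^\|\}$ for a
homomorphism $x\mapsto x^*$. For $A\subset H$ put
$$\m(A)=\{x\in\Gamma^\|:x^*\in A\}.$$
The window $W\subset H$ is non-empty, compact, and equal to the closure
of its interior. Suppose that $\m(\partial W-u)$ is empty. Then
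$\m(W-u)$ is a repetitive FLC Delone set \cite{Sch,BG}, called a
\emph{non-singular} model set. A \emph{model set} is any element $M$ of
the hull of such a set. By repetitivity, $\Omega_M$ is that same hull.

We use H2 only through the fact that $\partial W$ is covered by finitely
many affine hyperplanes $P_1,\dots,P_m$.

\subsection{The star map}
The next lemma is a form of the torus parametrization \cite{Sch}. We
include the proof for completeness.

\begin{lem}\label{lem-star}
For each $N\in\Xi$ there is a unique $u=\sigma(N)\in W$ with
\begin{equation}\label{eq-sandwich}
\m(\Int W-u)\subset N\subset\m(W-u).
\end{equation}
The map $\sigma:\Xi\to W$ is continuous and onto, and
$\sigma(N-x)=\sigma(N)+x^*$ for $x\in N$.
\end{lem}

\begin{proof}
All elements of $\Xi$ are subsets of $\Gamma^\|$, and each condition
$x\in N$ is clopen. So the pairs $(N,u)$ satisfying \eqref{eq-sandwich}
form a compact subset $G$ of $\Xi\times W$. Its image in $\Xi$ contains
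the non-singular sets, which are dense, and is therefore all of $\Xi$.

If $(N,u)$ and $(N,u')$ lie in $G$, then $u+N^*$ is dense in $W$ and
$u'+N^*\subset W$. Thus $W+(u'-u)\subset W$, and $u=u'$ because $W$ is
bounded. So $G$ is the graph of a map $\sigma$, which is continuous
because $G$ is compact. The formula for $\sigma(N-x)$ follows from
uniqueness. It shows that the compact set $\sigma(\Xi)$ is dense in $W$,
and hence equal to $W$.
\end{proof}

The internal coordinate of a point $x\in M$, used above to define $M_L$,
is $\sigma_M(x)=\sigma(M-x)$.

\subsection{Singular model sets}
Let $\HH$ be the countable set of hyperplanes $P_i-x^*$, with
$1\le i\le m$ and $x\in\Gamma^\|$. Let $Z$ be the set of points that lie
on two distinct members of $\HH$. This is a countable union of affine
subspaces of codimension two (empty if $n=1$), and it is invariant under
translation by every $x^*$.

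\begin{lem}\label{lem-ball}
For every $R>0$ there is an open ball $U\subset\Int W$ such that any
$N,N'\in\Xi$ with $\sigma(N)=\sigma(N')\in U\setminus Z$ agree on an
$R$-half-space.
\end{lem}

\begin{proof}
Let $N\ne N'$ and $\sigma(N)=\sigma(N')=u\notin Z$. If $N$ and $N'$
differ at $x$, then $u+x^*\in\partial W$ by \eqref{eq-sandwich}. So $u$
lies on exactly one $Q\in\HH$, and $N$ and $N'$ agree outside
$$S_Q=\bigl\{x\in\m(W-W):Q+x^*\in\{P_1,\dots,P_m\}\bigr\}.$$
We show that $S_Q$ misses an $R$-half-space for all but finitely many
$Q\in\HH$. Any ball $U\subset\Int W$ that avoids the exceptions will then
do. As $\HH$ contains only finitely many directions, we may confine
ourselves to the $Q$ parallel to one linear hyperplane $V\subset H$.

Let $q$ be the orthogonal projection of $H\times\R^d$ whose kernel is the
real span of $\Gamma\cap(V\times\R^d)$. Since this kernel is spanned by
lattice vectors, $q(\Gamma)$ is a discrete group. Moreover, for
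$x,y\in\Gamma^\|$,
\begin{equation}\label{eq-q}
q(x^*,x)=q(y^*,y)\quad\Longleftrightarrow\quad x^*-y^*\in V.
\end{equation}

If $x,y\in S_Q$, then $(y-x)^*$ translates some $P_i$ parallel to $V$
onto some $P_j$. By \eqref{eq-q}, the pair $(i,j)$ determines
$q((y-x)^*,y-x)$. Since also $|(y-x)^*|\le2\diam W$, we get
$|q(0,y-x)|\le C$ for a constant $C$ independent of $Q$, $x$ and $y$.

If $S_Q$ is empty there is nothing to prove, so fix $x\in S_Q$. Then
$S_Q$ lies in the closed convex set
$$K=\{y\in\R^d:|q(0,y-x)|\le C\}.$$
If $K$ misses $B_R$, then by convexity it misses an $R$-half-space. If
$K$ meets $B_R$, then $|q(x^*,x)|\le C+R+\diam W$. This leaves finitely
many possibilities for $q(x^*,x)$, hence by \eqref{eq-q} for $x^*$ modulo
$V$, and hence for $Q=P_i-x^*$.
\end{proof}

\section{Asymptotically negligible = linear + local}\label{sec-linear}

\begin{proof}[Proof of Theorem~\ref{thm-linear}]
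Take $R$ from Lemma~\ref{lem-half}, and then $U$ from
Lemma~\ref{lem-ball}. Together the lemmas say that $F=f\circ\sigma$ on
$\sigma^{-1}(U\setminus Z)$ for a bounded function
$f:U\setminus Z\to\R^k$. This function is continuous: if
$\sigma(N_j)\to u$ in $U\setminus Z$, then every limit point of $(N_j)$
lies over $u$, so $F(N_j)\to f(u)$.

\smallskip
\emph{The increments of $f$ are constant.}
Fix $x\in\Gamma^\|$ and let $D=U\cap(U-x^*)$. If
$u=\sigma(N)\in D\setminus Z$, then $x\in N$ by \eqref{eq-sandwich}, and
$$f(u+x^*)-f(u)=\delta_xF(N).$$
The left side is thus a continuous function on $D\setminus Z$ with
finitely many values. It is constant because $D\setminus Z$ is connected.
Indeed, given $a,b\in D\setminus Z$, the points $p$ for which $[a,p]$ or
$[p,b]$ meets $Z$ lie in countably many hyperplanes, and these cannot
cover the convex open set $D$.

\smallskip
\emph{The function $f$ is affine.}
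Since $Z$ has measure zero, we can convolve $f$ with a smooth probability
density supported in the $\epsilon$-ball. The result $f_\epsilon$ is a
smooth function on a slightly smaller ball than $U$, and its increments
by each $x^*$ are again constant. Its derivative is therefore invariant
under a dense set of translations, so $f_\epsilon$ is affine. As
$f_\epsilon\to f$ pointwise on $U\setminus Z$, we have $f(u)=Lu+c$ with
$L$ linear.

\smallskip
\emph{The remainder $\psi=F-L\sigma$ is locally constant.}
We know that $\psi=c$ on $\sigma^{-1}(U\setminus Z)$. The set
$\sigma^{-1}(W\setminus Z)$ is dense in $\Xi$, since with any $N$ it
contains $N-x$ for all $x\in N$. By continuity, $\psi=c$ on the whole
open set $\sigma^{-1}(U)$. Now let $N\in\Xi$ be arbitrary, and choose
$x\in N$ with $N-x\in\sigma^{-1}(U)$. For $N'$ near $N$,
$$\psi(N')=\psi(N'-x)-\delta_x\psi(N')=c-\delta_xF(N')+Lx^*,$$
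and the right side is locally constant.
\end{proof}

\section{Conjugacy = reprojection}\label{sec-conj}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $h:\Omega_M\to\Omega_\Lambda$ be the conjugacy. Choose a point
$F(N)\in h(N)$ depending continuously on $N\in\Xi$. This can be done near
any $N_0$, by taking the point of $h(N)$ nearest to a fixed point of
$h(N_0)$. It can then be done globally, by using a finite partition of
$\Xi$ into small clopen sets.

For $x\in N$, both $F(N)$ and $F(N-x)+x$ belong to $h(N)$. So the bounded
function $\delta_xF+x$ has its values in $\Lambda-\Lambda$, and by FLC
there are finitely many of them. Theorem~\ref{thm-linear} now gives
$F=L\sigma+\psi$. Write $x'=x+L\sigma(M-x)$ for $x\in M$. We claim:
\begin{enumerate}
\item[(A)] For every $\rho$ there is an $R$ such that the $R$-patch of
$M$ at $x\in M$ determines the $\rho$-patch of $\Lambda$ at $x'$.
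\end{enumerate}
Indeed, the translated pattern $g(N)=h(N)-L\sigma(N)$ depends
continuously on $N\in\Xi$, and it contains the locally constant point
$\psi(N)$. Two sufficiently close patterns that contain a given point
agree exactly on $B_\rho$. So $g(N)\cap B_\rho$ is locally constant, and
(A) follows because $g(M-x)=\Lambda-x'$.

Fix $\rho$ so that every ball of radius $\rho-1$ meets both $\Lambda$ and
$M_L$. Take any $R$ as in (A), and label each $x'$ by the $R$-patch of
$M$ at $x$. Then (A) shows that $\Lambda$ is locally derivable from the
labelled set $M_L$. For the opposite direction we claim:
\begin{enumerate}
\item[(B)] There is a $\rho'\ge\rho$ with the following property. If
$x\in M$, $y\in\R^d$, and $\Lambda$ has the same $\rho'$-patch at $x'$
and at $y$, then $y=z'$ for some $z\in M$ with the same $R$-patch as $x$.
\end{enumerate}
Put $w=y-(x'-x)$. The patterns $h(M-x)=\Lambda-x$ and $h(M-w)=\Lambda-w$
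agree on the ball of radius $\rho'-\max|L\sigma|$. Since $h^{-1}$ is
uniformly continuous, for any $\epsilon>0$ we can choose $\rho'$,
independently of $x$ and $y$, so that $M-x$ and $M-w$ are
$\epsilon$-close. This means that there is a $z\in M$ with
$|z-w|\le\epsilon$ such that $M-z$ and $M-x$ agree on $B_{1/\epsilon}$.
Take $\epsilon\le1/R$ so small that, by uniform continuity of $\sigma$,
$$z'-y=(z-w)+L\sigma(M-z)-L\sigma(M-x)$$
is shorter than the least distance between points of $\Lambda$. Pick a
point $p$ in the $\rho$-patch of $\Lambda$ at $x'$. Then $y+p\in\Lambda$
by hypothesis, and $z'+p\in\Lambda$ by (A). Hence $y=z'$, proving (B).

By (B), the $\rho'$-patch of $\Lambda$ at $y$ determines which labelled
points of $M_L$, if any, sit at $y$. So $M_L$, with or without labels, is
locally derivable from $\Lambda$, and (a) is proved.

\smallskip
For (b), suppose that $y\mapsto y+Ly^*$ is injective on $\Gamma^\|$. Then
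for $x\in M$ and $y\in\Gamma^\|$,
$$x+y\in M\quad\Longleftrightarrow\quad x'+(y+Ly^*)\in M_L.$$
Applying this to the finitely many $y\in(M-M)\cap B_R$, we read the label
of $x'$ off a patch of fixed radius of the unlabelled set $M_L$.

Finally, suppose that $M_{\tilde L}$ is also locally derivable from
$\Lambda$. By (A), it has only finitely many patches of any given radius
at the points $x'$. For a large enough radius, the patch at $x'$ contains
$(\tilde L-L)\sigma(M-x)$. So the linear map $\tilde L-L$ takes finitely
many values on a dense subset of $W$, and $\tilde L=L$.
\end{proof}

\begin{remark}\label{rem-finite}
Let $H=\R^n\times A$ with $A$ a finite abelian group, and assume as in
\cite{KS} that $W+w=W$ only for $w=0$. A linear map on $H$ now means one
that factors through $\R^n$. The proofs need three adjustments. In
Lemma~\ref{lem-star}, the inclusion $W+w\subset W$ forces $w\in A$; then
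$w$ has finite order, so $W+w=W$ and $w=0$. In Lemma~\ref{lem-ball} we
take $\partial W\subset\bigcup P_i\times A$, work with the
$\R^n$-components and with the lattice that is the image of $\Gamma$ in
$\R^n\times\R^d$, and choose $U$ in one component of $H$; the excluded
set is $Z\times A$. In Section~\ref{sec-linear} we take increments of $f$
only by those $x^*$ that lie in $\R^n\times\{0\}$, where they are dense.
\end{remark}

\section{Cohomological interpretation}\label{sec-cohomology}

A function on $M$ is \emph{weakly} (respectively \emph{strongly})
\emph{pattern equivariant} if it has the form $x\mapsto F(M-x)$ with $F$
continuous (respectively locally constant) on $\Xi$. Its coboundary is
strongly pattern equivariant exactly when all the $\delta_xF$ are locally
constant. The group $H^1_{an}(M,\R)$ of \cite{CS,KS} consists of these
coboundaries, modulo the coboundaries of strongly pattern equivariant
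functions. It is thus the space of real \an\ functions modulo the locally
constant ones.

The subgroup $H^1_{repr}(M,\R)$ consists of the classes of the functions
$L\sigma$. The subgroup $H^1_{ns}(M,\R)$ consists of the classes of the
\emph{nonslip} functions, those for which $F(N)$ is determined by
$\sigma(N)$ together with $N\cap B_R$, for some $R$.

\begin{proof}[Proof of Corollary~\ref{cor-cohomology}]
By definition $H^1_{repr}\subset H^1_{ns}\subset H^1_{an}$, and
Theorem~\ref{thm-linear} gives $H^1_{an}\subset H^1_{repr}$. If $L\sigma$
is locally constant, then $L(W)$ is finite and so $L=0$. Hence
$L\mapsto[L\sigma]$ is an isomorphism from $\mathrm{Hom}(\R^n,\R)$ onto
$H^1_{repr}$.
\end{proof}

\section{A reprojection that needs its labels}\label{sec-example}

The following example is a change of tile lengths of the kind studied by
Radin and Sadun \cite{RS}, carried to the point where the two lengths
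become equal. Let $\alpha\in(0,1)$ be irrational, let $W=[0,1]$, and let
$$\Gamma=\{(t,\,k+t/2):k\in\Z,\ t\in k\alpha+\Z\}\subset\R\times\R.$$
Both projections of $\Gamma$ are injective with dense image. Choose
$u\notin\Z+\alpha\Z$ and let $u_k$ be the fractional part of $u+k\alpha$.
The points $x_k=k+u_k/2$ form a translate $M$ of the non-singular
polyhedral model set $\m(W-u)$, and $\sigma_M(x_k)=u_k$. Each gap
$x_{k+1}-x_k$ is either long, of length $1+\alpha/2$, or short, of length
$(1+\alpha)/2$, and both kinds occur. Put
$$\Lambda=\Z\cup\{k+\tfrac13:\ \text{the gap }x_{k+1}-x_k
\text{ is short}\}.$$

This set is pointed topologically conjugate to $M$. To see this, take
$N\in\Omega_M$ and move each $x\in N$ to $x-\sigma(N-x)/2$, which gives
every gap length $1$. Then add a point one third of the way along each
gap that used to be short. The resulting map $h$ is continuous, commutes
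with translations, and sends $M$ to $\Lambda$. In $h(N)$ the added points
are those with a neighbour at distance $1/3$ to their left. So $h(N)$
determines the moved points and the original sequence of gaps. For each
moved point, this sequence determines $N-x$, hence $\sigma(N-x)$, and
hence $x$. Thus $h$ is injective, and by compactness it is a conjugacy
onto $\Omega_\Lambda$.

For $L=-1/2$ the reprojection $M_L$ is $\Z$, which is locally derivable
from $\Lambda$. By the uniqueness in Theorem~\ref{thm-main}, no other
reprojection is locally derivable from $\Lambda$. But $\Lambda$ is not
locally derivable from $\Z$, since $\Lambda+1\ne\Lambda$. Therefore
$\Lambda$ is MLD to no unlabelled reprojection of $M$. It is MLD to $\Z$
with the labels ``long'' and ``short''.

\begin{thebibliography}{99}

\bibitem{BGS} M. Baake, F. G\"ahler and L. Sadun, \emph{Dynamics and
topology of the Hat family of tilings}, arXiv:2305.05639.

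\bibitem{BG} M. Baake and U. Grimm, \emph{Aperiodic Order. Vol.~1: A
Mathematical Invitation}, Cambridge University Press, 2013.

\bibitem{BO} M. Barge and C. Olimb, \emph{Asymptotic structure in
substitution tiling spaces}, Ergodic Theory Dynam. Systems \textbf{34}
(2014), 55--94; arXiv:1101.4902.

\bibitem{CS} A. Clark and L. Sadun, \emph{When shape matters:
deformations of tiling spaces}, Ergodic Theory Dynam. Systems \textbf{26}
(2006), 69--86.

\bibitem{FHK} A. Forrest, J. Hunton and J. Kellendonk, \emph{Topological
invariants for projection method patterns}, Mem. Amer. Math. Soc.
\textbf{159} (2002), no.~758.

\bibitem{KS13} J. Kellendonk and L. Sadun, \emph{Meyer sets, topological
eigenvalues, and Cantor fiber bundles}, J. London Math. Soc. (2)
\textbf{89} (2014), 114--130; arXiv:1211.2250.

\bibitem{KS} J. Kellendonk and L. Sadun, \emph{Conjugacies of model
sets}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 3805--3830;
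arXiv:1406.3851.

\bibitem{KeS} M. Kelly and L. Sadun, \emph{Pattern equivariant cohomology
and theorems of Kesten and Oren}, Bull. London Math. Soc. \textbf{47}
(2015), 13--20; arXiv:1404.0455.

\bibitem{RS} C. Radin and L. Sadun, \emph{Isomorphism of hierarchical
structures}, Ergodic Theory Dynam. Systems \textbf{21} (2001),
1239--1248.

\bibitem{Sch} M. Schlottmann, \emph{Generalized model sets and dynamical
systems}, in Directions in Mathematical Quasicrystals, CRM Monogr. Ser.
\textbf{13}, Amer. Math. Soc., 2000, 143--159.

\end{thebibliography}

\end{document}
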